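\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sssts}{\textsc{Small Secluded $s$-$t$-Separator}}
\newcommand{\cwt}{\textsc{Cutting at Most $k$ Vertices with Terminal}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\cost}{\operatorname{cost}}

\title{Finding small secluded $s$-$t$-separators\\ with single-exponential parameter dependence in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of separating two vertices of a graph by a set that has at most $k$ vertices and at most $\ell$ neighbors. Van Bevern et al.\ solved it in $f(k+\ell)\cdot m\log n$ time, where $f$ comes from treewidth reduction and Courcelle's theorem. We give a deterministic algorithm with running time
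\[
2^{O(\min\{k,\ell\})}\cdot\binom{k+\ell}{k}\cdot(n+m).
\]
This is single-exponential in $k+\ell$ and linear in the size of the graph. Under the hypothesis that \textsc{Clique} needs an exponent linear in the clique size, the binomial coefficient cannot be replaced by an arbitrarily small power of itself.
\end{abstract}

\section{Introduction}

A solution to a graph problem is \emph{secluded} if few other vertices are adjacent to it. Chechik et al.~\cite{CJPP} introduced this requirement for paths and Steiner trees, where the neighbors of a route are the places from which it can be observed. It is equally natural for separators: when we close vertices of a network in order to disconnect two sites, the adjacent vertices are disturbed as well. Van Bevern, Fluschnik, Mertzios, Molter, Sorge, and Such\'y~\cite{BFM} gave the separator and its neighborhood one budget each.

\begin{problem}[\sssts]\leavevmode\\
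\textbf{Input:} A graph $G=(V,E)$, distinct vertices $s,t\in V$, and integers $k,\ell\ge0$.\\
\textbf{Question:} Does some $S\subseteq V\setminus\{s,t\}$ with $|S|\le k$ and $|N(S)|\le\ell$ meet all $s$-$t$ paths?
\end{problem}

They proved that the problem is W[1]-hard for each of $k$ and $\ell$ alone, and that it can be solved in $f(k+\ell)\cdot m\log n$ time~\cite[Theorems 3.4 and 3.5]{BFM}. Their algorithm combines random separation, treewidth reduction, and Courcelle's theorem. It comes without an explicit bound on $f$, and they point out that treewidth reduction prevents a single-exponential one.

\paragraph{Our contributions.}
We solve \sssts{} deterministically in
\[
2^{O(\min\{k,\ell\})}\cdot\binom{k+\ell}{k}\cdot(n+m)
\]
time (Theorem~\ref{thm:main}). In particular, the running time is $2^{O(k+\ell)}(n+m)$. It is $2^{o(k+\ell)}(n+m)$ when one budget is of smaller order than the other, and it is polynomial whenever $\binom{k+\ell}{k}$ is polynomial in $n$. The only algorithmic tools are network flows and dynamic programming.

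As a bound valid for all $k$ and $\ell$, this is optimal up to a constant factor in the exponent, assuming the Clique Hypothesis (Theorem~\ref{thm:lower}). The hard instances have $k$ much larger than $\ell$, and we do not prove optimality for every ratio of the budgets. In particular, we leave open whether $2^{o(k+\ell)}n^{O(1)}$ time is possible for $k=\Theta(\ell)$. For the special case from which the known hardness results derive, we show that subexponential algorithms for 3-SAT yield randomized $(1+\varepsilon)^{k+\ell}n^{O(1)}$ time for every $\varepsilon>0$ (Proposition~\ref{prop:cwt}). Table~\ref{tab} compares the bounds.

\begin{table}[t]
\centering
\begin{tabular}{@{}ll@{}}
\toprule
Running time & Reference\\
\midrule
$f(k+\ell)\cdot m\log n$ & \cite[Theorem 3.5]{BFM}\\
$2^{O((k+\ell)^2)}\cdot(n+m)$ & follows from \cite{KLMPW}, see Remark~\ref{rem:multi}\\
$2^{O(\min\{k,\ell\})}\cdot\binom{k+\ell}{k}\cdot(n+m)$ & Theorem~\ref{thm:main}\\
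\midrule
no $f(\min\{k,\ell\})\cdot\binom{k+\ell}{k}^{\varepsilon}\cdot n^{O(1)}$ for small $\varepsilon>0$ & Theorem~\ref{thm:lower}, Clique Hypothesis\\
\bottomrule
\end{tabular}
\caption{Upper and lower bounds for \sssts.}
\label{tab}
\end{table}

\paragraph{Related work.}
Fomin, Golovach, and Korhonen~\cite{FGK} studied \cwt, which asks for a set of at most $k$ vertices that contains a given vertex and has at most $\ell$ neighbors. This is a special case of our problem (see Section~\ref{sec:cwt}), and they solved it in $2^{k+\ell+o(k+\ell)}n^{O(1)}$ time. In that case one can grow the solution from the given vertex by a branching with $\binom{k+\ell}{k}$ leaves, as in Fomin and Villanger~\cite{FV}. Single-exponential algorithms are also known for secluded paths and Steiner trees~\cite{FGKK} and for connected secluded $\mathcal F$-free subgraphs~\cite{JKW}. A separator, in contrast, may consist of many pieces that lie far apart.

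The best previous bound that we know how to derive for the general problem is $2^{O((k+\ell)^2)}(n+m)$. It uses the algorithm of Kratsch et al.~\cite{KLMPW} for directed cuts with several budgets. Other general tools also exceed single-exponential time: for cuts of size $q$, the directed flow-augmentation of Kim et al.~\cite{KKPW} costs a factor $2^{O(q^4\log q)}$, and the unbreakable decomposition of Cygan et al.~\cite{CKL} costs $2^{O(q\log q)}$. Kumabe~\cite{Kum} and Anand, Kipouridis, and W\k{e}grzycki~\cite{AKW} recently obtained single-exponential algorithms for \textsc{Minimum Bisection}, which concerns edge cuts.

Our proof builds on three known ideas. Recursing between consecutive separators of a chain is the idea behind treewidth reduction~\cite{MOR}. The measure ``twice the cut size minus the flow value'' comes from the analysis of important separators~\cite{CLL}. Deriving a chain of separators and nearly disjoint paths from a minimum-cost flow goes back at least to Fomin et al.~\cite{FLM}. The new step is to double the flow in each round. The measure then drops by an amount proportional to the size of the separators on which we branch.

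\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and hypotheses. Section~\ref{sec:main} contains the algorithm. Section~\ref{sec:cwt} treats the special case and the lower bounds, and Section~\ref{sec:summary} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph theory.}
Graphs are simple and undirected, and $G$ has $n$ vertices and $m$ edges. For $W\subseteq V$, the set $N(W)$ consists of the vertices outside $W$ that have a neighbor in $W$. We put $\|W\|=\sum_{v\in W}(1+\deg_G v)$. A $P$-$Q$ path starts in $P$ and ends in $Q$, and it may be a single vertex. Pairs of integers are added and compared componentwise. Running times refer to the word RAM.

\paragraph{Complexity hypotheses.}
Two recent preprints announce a refutation of the Exponential Time Hypothesis~\cite{Cla,OAI}. We therefore use the following hypotheses for lower bounds, and none of our proofs relies on these preprints.
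\begin{itemize}
\item The \emph{Clique Hypothesis} says that there is a $\delta>0$ such that the existence of a $\kappa$-vertex clique in an $N$-vertex graph cannot be decided in $f(\kappa)\cdot N^{\delta\kappa+O(1)}$ time for any function $f$.
\item The \emph{Satisfiability Hypothesis} (see~\cite{Mol}) says that, for every $\varepsilon>0$, satisfiability of CNF formulas of length $L$ cannot be decided in $O(2^{L^{1-\varepsilon}})$ time.
\end{itemize}

\section{Small Secluded $s$-$t$-Separator}\label{sec:main}

Throughout this section, $p=\min\{k,\ell\}$.

\begin{theorem}\label{thm:main}
\sssts{} can be solved deterministically in
\[
O\Bigl(2^{21p}\cdot\binom{k+\ell}{k}\cdot(n+m)\Bigr)
\]
time.
\end{theorem}

The proof has three parts. We first encode a solution by assigning one of five levels to every vertex, and we define a measure, the \emph{slack}, that is initially at most $2p$. We then show that a flow of value $\lambda$ yields a decomposition with bags of size at most $4\lambda$ whose remaining components all have slack smaller by $\lambda$. Trying all levels on the bags thus costs only $2^{O(p)}$ over the whole recursion. Finally, when there is no flow, we branch on a single vertex. This accounts for the binomial coefficient.

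\subsection{Levels and slack}

Let $\Lambda=\{-2,-1,0,1,2\}$ be the set of \emph{levels}. An assignment of levels \emph{respects} an edge if the levels of its two ends differ by at most one. The \emph{cost} of an assignment $\varphi$ is
\[
\cost(\varphi)=\bigl(|\varphi^{-1}(0)|,\ |\varphi^{-1}(\{-1,1\})|\bigr).
\]

\begin{lemma}\label{lem:levels}
$(G,s,t,k,\ell)$ is a yes-instance if and only if some $\varphi\colon V\to\Lambda$ respects all edges and satisfies $\varphi(s)<0<\varphi(t)$ and $\cost(\varphi)\le(k,\ell)$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Let $S$ be a solution. Let $|\varphi(v)|$ be $0$ on $S$, $1$ on $N(S)$, and $2$ elsewhere. Take the negative sign on the component of $s$ in $G-S$ and the positive sign on all other components. Then all edges are respected, $\varphi(s)<0<\varphi(t)$, and $\cost(\varphi)=(|S|,|N(S)|)$.

($\Leftarrow$) Put $S=\varphi^{-1}(0)$. Every $s$-$t$ path passes through level $0$, and every vertex of $N(S)$ has level $\pm1$.
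\end{proof}

\begin{remark}\label{rem:multi}
Such assignments correspond to directed cuts, by a construction familiar from Ishikawa~\cite{Ish}. Create nodes $(v,i)$ for $i\in\{-1,0,1,2\}$, meaning $\varphi(v)\ge i$. For $i\in\{-1,0,1\}$, add undeletable arcs from $(v,i+1)$ to $(u,i)$ whenever $u=v$ or $uv\in E$. Also add an arc from $(v,i)$ to $(v,i+1)$, charged to $k$ if $i=0$ and to $\ell$ otherwise. We then have to cut $(t,1)$ from $(s,0)$ within two budgets. Applying~\cite{KLMPW} gives the second line of Table~\ref{tab}. We do not use this reduction below.
\end{remark}

Our recursion works on parts of the graph whose boundary already has levels.

\begin{definition}
A \emph{region} is a pair $(W,\psi)$ with $W\subseteq V$ and $\psi\colon N(W)\to\Lambda$. An \emph{extension} of it is a function $\varphi\colon W\to\Lambda$ such that $\varphi\cup\psi$ respects every edge with an end in $W$.

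For $i\in\{-1,0,1\}$, an \emph{$i$-path} of the region is a path whose interior is nonempty and contained in $W$, and whose ends $x,y\in N(W)$ satisfy $\psi(x)<i<\psi(y)$. We write $\lambda_i(W,\psi)$ for the maximum number of $i$-paths with pairwise disjoint interiors.
\end{definition}

Under any extension $\varphi$, every $i$-path has an interior vertex of level $i$. Hence $\lambda_i(W,\psi)\le|\varphi^{-1}(i)|$.

We measure progress on the levels that are charged to the smaller budget. Fix, once and for all,
\[
I=\{0\}\ \text{ if }k\le\ell,\qquad I=\{-1,1\}\ \text{ if }k>\ell .
\]
The \emph{slack} of an extension $\varphi$ of $(W,\psi)$ is
\[
\sigma(\varphi)=\sum_{i\in I}\bigl(2|\varphi^{-1}(i)|-\lambda_i(W,\psi)\bigr).
\]
It satisfies
\begin{equation}\label{eq:slack}
\sum_{i\in I}\lambda_i(W,\psi)\ \le\ |\varphi^{-1}(I)|\ \le\ \sigma(\varphi)\ \le\ 2|\varphi^{-1}(I)|.
\end{equation}
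For $W'\subseteq W$, let $\psi'$ be the restriction of $\varphi\cup\psi$ to $N(W')$. Then $\varphi|_{W'}$ is an extension of $(W',\psi')$, and $\sigma(\varphi|_{W'})$ always refers to this region.

\begin{lemma}\label{lem:restrict}
Let $\varphi$ be an extension of $(W,\psi)$ and let $W'\subseteq W$.
\begin{enumerate}
\item[(a)] We have $\sigma(\varphi|_{W'})\le\sigma(\varphi)-|\varphi^{-1}(I)\setminus W'|$.
\item[(b)] Let $i\in I$ and $\lambda=\lambda_i(W,\psi)$. Suppose that there are $2\lambda$ $i$-paths, not necessarily distinct, such that each vertex of $W'$ lies on at most one of them and each vertex of $W\setminus W'$ on at most two. Then $\sigma(\varphi|_{W'})\le\sigma(\varphi)-\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in I$, put $z_i=|\varphi^{-1}(i)\setminus W'|$. Suppose that we have $F$ $i$-paths such that each vertex of $W'$ lies on at most one of them and each vertex of $W\setminus W'$ on at most $\gamma$. We claim that
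\begin{equation}\label{eq:paths}
\lambda_i(W',\psi')\ge F-\gamma z_i .
\end{equation}
At least $F-\gamma z_i$ of the paths avoid $\varphi^{-1}(i)\setminus W'$. On such a path, list the vertices outside $W'$ in order, starting at the end of lower level. The first has level below $i$, the last has level above $i$, and none has level $i$. Thus two consecutive vertices $x,y$ of the list have levels below and above $i$, respectively. They are not consecutive on the path, since every edge of the path is respected. The subpath from $x$ to $y$ is therefore an $i$-path of $(W',\psi')$. These subpaths have disjoint interiors, which proves~\eqref{eq:paths}.

For (a), use~\eqref{eq:paths} with $F=\lambda_i(W,\psi)$ and $\gamma=1$. The term of $i$ in the slack drops by at least $2z_i-z_i=z_i$. Now sum over $i\in I$.

For (b), use~\eqref{eq:paths} with $F=2\lambda$ and $\gamma=2$. The term of $i$ drops by at least $2z_i+(\lambda-2z_i)=\lambda$. By the proof of (a), no other term increases.
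\end{proof}

\subsection{Doubling the flow}

The next lemma provides the paths for Lemma~\ref{lem:restrict}(b). It shows that the vertices used twice can be covered by a sequence of small bags.

\begin{lemma}\label{lem:double}
Let $H$ be a graph, let $P,Q\subseteq V(H)$, and let $\lambda\ge1$ be such that $H$ has $\lambda$ disjoint $P$-$Q$ paths. In $O(\lambda(|V(H)|+|E(H)|))$ time, one can compute a set $U\subseteq V(H)$ and \emph{bags} $B_0,\dots,B_r\subseteq U$, with $r\le|V(H)|$, such that the following hold.
\begin{enumerate}
\item[(i)] There are $2\lambda$ $P$-$Q$ paths such that each vertex of $U$ lies on at most two of them and each other vertex on at most one.
\item[(ii)] Each bag has at most $4\lambda$ vertices, and the bags containing a given vertex of $U$ form a nonempty interval.
\item[(iii)] Each edge of $H[U]$ is assigned to a bag containing both its ends, and each component $C$ of $H-U$ is assigned to a bag containing $N_H(C)$.
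\end{enumerate}
\end{lemma}

\begin{proof}
Build a network with source $s^*$, sink $t^*$, and two nodes $v^-,v^+$ for each vertex $v$. Join $v^-$ to $v^+$ by two arcs of capacity one, with costs $0$ and $1$. Add arcs of infinite capacity and cost $0$ from $s^*$ to $v^-$ for $v\in P$, from $v^+$ to $t^*$ for $v\in Q$, and from $u^+$ to $v^-$ and from $v^+$ to $u^-$ for each edge $uv$. Using each of the $\lambda$ given paths twice shows that a flow of value $2\lambda$ exists.

\emph{Computing a flow and potentials.}
We run the successive shortest path algorithm~\cite[Chapter~9]{AMO}. It maintains an integral flow and integers $\pi(x)$, all initially zero, such that every residual arc $(x,y)$ of cost $c$ satisfies
\begin{equation}\label{eq:pot}
c+\pi(x)-\pi(y)\ge0 .
\end{equation}
In each of $2\lambda$ rounds, compute the distances $d$ from $s^*$ for the lengths in~\eqref{eq:pot}. Increase each $\pi(x)$ by $\min\{d(x),d(t^*)\}$, and send one unit along a shortest $s^*$-$t^*$ path. This preserves~\eqref{eq:pot} and the inequalities $0=\pi(s^*)\le\pi(x)\le\pi(t^*)$. After the update, $\pi(t^*)$ is the cost of a simple residual path, so it is at most $|V(H)|$. Hence $d(t^*)\le|V(H)|$, and Dijkstra's algorithm with a bucket queue, stopped at $t^*$, takes linear time per round.

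For the final flow, \eqref{eq:pot} has the following consequences.
\begin{enumerate}
\item[(1)] The value of $\pi$ does not decrease along an arc that carries flow.
\item[(2)] If $\pi(v^-)<\pi(v^+)$, then $v$ carries flow. If $v$ carries two units, then $\pi(v^-)<\pi(v^+)$.
\item[(3)] For each edge $uv$, we have $\pi(v^-)\le\pi(u^+)$ and $\pi(u^-)\le\pi(v^+)$.
\end{enumerate}

\emph{Defining the bags.}
Put $r=\pi(t^*)$ and
\[
U=\{v\mid\pi(v^-)<\pi(v^+)\},\qquad B_j=\{v\in U\mid\pi(v^-)\le j\le\pi(v^+)\}.
\]
Decompose the flow into $2\lambda$ paths and some cycles. By (2), the paths satisfy (i).

By (1), $\pi$ is constant on each cycle, so by (2) every vertex of $U$ lies on one of the paths. Along one path, the intervals $[\pi(v^-),\pi(v^+)]$ with $v\in U$ have positive length and, by (1), disjoint interiors. At most two of them contain a given $j$. This proves (ii).

For (iii), consider an edge $uv$. If $u,v\in U$, then by (3) both lie in the bag with index $\max\{\pi(u^-),\pi(v^-)\}$. If $u\notin U$, then $\pi(u^+)\le\pi(u^-)$, and (3) gives
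\[
\pi(v^-)\le\pi(u^-)\le\pi(v^+).
\]
If also $v\notin U$, this forces $\pi(u^-)=\pi(v^-)$. Thus $\pi(u^-)$ has one value $j$ on each component $C$ of $H-U$, and the same inequalities show that $N_H(C)\subseteq B_j$. The bags have total size $O(\lambda|V(H)|)$, so the time bound follows.
\end{proof}

\subsection{The algorithm}

A \emph{table} is a set of pairwise incomparable pairs in $\{0,\dots,k\}\times\{0,\dots,\ell\}$. It has at most $p+1$ elements. The \emph{union} of two tables, and their \emph{sum} (all pairwise sums), are turned into tables by discarding the pairs that are not at most $(k,\ell)$ and keeping the minimal ones. Both operations take $(p+1)^{O(1)}$ time. An empty sum is $\{(0,0)\}$.

We describe a procedure $\Solve(W,\psi,a,b,\mu)$. Its input is a region with $G[W]$ nonempty and connected, and integers $0\le a\le k$, $0\le b\le\ell$, and $0\le\mu\le2p$. An extension $\varphi$ is \emph{admissible} for this call if $\cost(\varphi)\le(a,b)$ and $\sigma(\varphi)\le\mu$. The procedure returns a table with two properties.
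\begin{enumerate}
\item[(T1)] Each pair in the table is the cost of an extension.
\item[(T2)] For each admissible extension $\varphi$, the table contains a pair that is at most $\cost(\varphi)$.
\end{enumerate}
It executes the first of the following three rules that applies.

\paragraph{Rule 1 (stop).}
This rule applies if $ab\mu=0$, or if all values of $\psi$ are negative, or if all are positive. Define $\varphi^+(v)=1$ if $v$ has a neighbor $x\in N(W)$ with $\psi(x)=0$, and $\varphi^+(v)=2$ otherwise. Test which of $\varphi^+$, $-\varphi^+$, and the zero function are extensions, and return the table of their costs.

\paragraph{Rule 2 (decompose).}
This rule applies if $\lambda=\lambda_i(W,\psi)>0$ for some $i\in I$. If $\lambda>\mu$, return the empty table.

Otherwise, let $P$ and $Q$ be the sets of vertices of $W$ that have a neighbor $x\in N(W)$ with $\psi(x)<i$ and with $\psi(x)>i$, respectively. The $P$-$Q$ paths in $G[W]$ are exactly the interiors of the $i$-paths. Apply Lemma~\ref{lem:double} to $H=G[W]$. In addition, assign each edge between a vertex $u\in U$ and $N(W)$ to a bag containing $u$.

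Put $B_{-1}=\emptyset$, and give its unique assignment the table $\{(0,0)\}$. For $j=0,\dots,r$ and each $\chi\colon B_j\to\Lambda$, compute a table $T_j(\chi)$. It is empty if $\chi\cup\psi$ fails to respect an edge assigned to $B_j$. Otherwise it is the sum of
\begin{itemize}
\item the union of the tables $T_{j-1}(\chi')$ over all $\chi'$ that agree with $\chi$ on $B_{j-1}\cap B_j$,
\item the cost of $\chi$ on $B_j\setminus B_{j-1}$, and
\item the tables $\Solve\bigl(C,(\psi\cup\chi)|_{N(C)},a,b,\mu-\lambda\bigr)$ of all components $C$ assigned to $B_j$.
\end{itemize}
Return the union of the tables $T_r(\chi)$.

\paragraph{Rule 3 (branch).}
Now $\lambda_i(W,\psi)=0$ for all $i\in I$. If $\psi$ takes the value $0$, choose $v\in W$ adjacent to a vertex of $\psi^{-1}(0)$. Otherwise choose any $v\in W$. Define a set $L$ of levels as follows.
\begin{itemize}
\item Suppose that $I=\{0\}$. Since $G[W]$ is connected and there is no $0$-path, $\psi$ does not take both signs. Since Rule~1 does not apply, $\psi$ takes the value $0$. Choose $\tau\in\{-1,1\}$ with $\tau\psi\ge0$, and put $L=\{0,\tau\}$.
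\item Suppose that $I=\{-1,1\}$. Put $L=\{-1,0,1\}$ if $\psi$ takes the value $0$, and $L=\Lambda$ otherwise.
\end{itemize}
For $x\in L$, let $\psi_x$ extend $\psi$ by giving $v$ the level $x$, and put
\[
(a_x,b_x,\mu_x)=
\begin{cases}
(a-1,\ b,\ \mu)&\text{if }x=0,\\
(a,\ b-1,\ \mu)&\text{if }x=\pm1\text{ and }I=\{0\},\\
(a,\ b-1,\ \mu-1)&\text{if }x=\pm1\text{ and }I=\{-1,1\},\\
(a,\ b,\ \mu-1)&\text{if }x=\pm2.
\end{cases}
\]
Skip $x$ if $\psi_x$ fails to respect an edge between $v$ and $N(W)$. Otherwise form the sum of the cost of $v$ and the tables $\Solve(C,\psi_x|_{N(C)},a_x,b_x,\mu_x)$ of all components $C$ of $G[W]-v$. Return the union of these sums over $x$.

\medskip
In Rules 2 and 3 we have $a,b,\mu\ge1$, and all subcalls have nonnegative parameters. Each subcall decreases $a+b+\mu$, so the recursion terminates.

\begin{lemma}\label{lem:correct}
The table returned by \Solve{} satisfies (T1) and (T2).
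\end{lemma}

\begin{proof}
We use induction on $a+b+\mu$. Let $\varphi$ be an admissible extension whenever we verify (T2).

\emph{Rule 1.}
Property (T1) is immediate. If all values of $\psi$ have the same strict sign, then $\varphi^+$ or $-\varphi^+$ is an extension of cost $(0,0)$, and (T2) holds.

Now let $ab\mu=0$. Then $\varphi$ avoids level $0$ or avoids both levels $\pm1$; for $\mu=0$ this follows from~\eqref{eq:slack}. If $\varphi$ avoids level $0$, then by connectivity it has only one sign, say the positive one. Then $\psi\ge0$, so $\varphi^+$ is an extension. Moreover, $\varphi(v)=1$ wherever $\varphi^+(v)=1$, and hence $\cost(\varphi^+)\le\cost(\varphi)$. If $\varphi$ uses level $0$ but avoids $\pm1$, then by connectivity it is the zero function.

\emph{Rule 2.}
If $\lambda>\mu$, then no extension is admissible, by~\eqref{eq:slack}. So let $\lambda\le\mu$.

A returned pair arises from assignments $\chi_0,\dots,\chi_r$ that agree on the intersections of consecutive bags, together with an extension for each component. By Lemma~\ref{lem:double}(ii), the $\chi_j$ define one function on $U$, and each vertex of $U$ is counted exactly once. Every edge with an end in $W$ either is assigned to a bag or has an end in a component. In both cases it is respected. This proves (T1).

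For (T2), take $\chi_j=\varphi|_{B_j}$. For each component $C$, the paths of Lemma~\ref{lem:double}(i) meet the hypothesis of Lemma~\ref{lem:restrict}(b) with $W'=C$. Thus $\sigma(\varphi|_C)\le\mu-\lambda$, and $\varphi|_C$ is admissible for its subcall. Adding up the pairs supplied by induction gives (T2).

\emph{Rule 3.}
Property (T1) follows by induction, since the edges between $v$ and $N(W)$ are tested and all other edges have an end in a component.

For (T2), we may assume that $x=\varphi(v)$ lies in $L$. For $I=\{-1,1\}$, this holds by the choice of $v$. For $I=\{0\}$, replace $\varphi$ by $\tau|\varphi|$. This is again an extension, because $\psi=\tau|\psi|$. It has the same cost and slack, and it gives $v$ a level in $\{0,\tau\}$.

It remains to show that $\varphi|_C$ is admissible for each subcall belonging to $x$. The bound on its cost is clear. For $x\in\{-1,0,1\}$, the bound on its slack follows from Lemma~\ref{lem:restrict}(a).

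Let $x=-2$; the case $x=2$ is symmetric. Here $I=\{-1,1\}$, and $\psi$ does not take the value $0$. As Rule~1 does not apply, some $y\in N(W)$ has $\psi(y)>0$. By connectivity, there is a $v$-$y$ path with interior in $W\setminus\{v\}$. Its interior is nonempty, because its edges are respected. So it is a $(-1)$-path of the region on $W\setminus\{v\}$. Since $\lambda_i(W,\psi)=0$ for both $i\in I$, we get
\[
\sigma(\varphi|_{W\setminus\{v\}})\le2|\varphi^{-1}(I)|-1=\sigma(\varphi)-1 .
\]
Applying Lemma~\ref{lem:restrict}(a) to $C\subseteq W\setminus\{v\}$ gives $\sigma(\varphi|_C)\le\mu-1$.
\end{proof}

\begin{lemma}\label{lem:time}
A call $\Solve(W,\psi,a,b,\mu)$ takes $(p+1)^{O(1)}\cdot1250^{\mu}\cdot\binom{a+b}{a}\cdot\|W\|$ time.
\end{lemma}

\begin{proof}
Define the \emph{width} of a call to be $5^{4\lambda}=625^\lambda$ if it uses Rule~2 with $\lambda\le\mu$, to be $|L|$ if it uses Rule~3, and to be $1$ otherwise.

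\emph{Work within one call.}
Apart from its subcalls, a call of width $d$ takes $(p+1)^{O(1)}\cdot d\cdot\|W\|$ time. Indeed, at most $\mu+1\le2p+1$ flow augmentations determine $\lambda_i$ or show that it exceeds $\mu$. In Rule~2, there are at most $|W|+1$ bags, each with at most $d$ assignments. We form the unions of the tables $T_{j-1}(\chi')$ once for each restriction to $B_{j-1}\cap B_j$. Each edge and each component is handled at one bag only, and preparing a subcall on $C$ takes $O(\|C\|)$ time. The bound for the other two rules is immediate.

Charge this work to the vertices $w\in W$ in proportion to $1+\deg_G w$. It then suffices to show, for each fixed $w$, that the calls whose region contains $w$ have total width $O\bigl(1250^\mu\binom{a+b}{a}\bigr)$.

\emph{The calls containing $w$.}
These calls form a tree. A call has at most one child in this tree for each assignment $\chi$ of the bag responsible for $w$ (Rule~2), or for each $x\in L$ (Rule~3). Add dummy leaves so that each call of width $d\ge2$ has exactly $d$ children. Every inner node now has at least two children, so the total width is at most three times the number of leaves.

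Say that a call is \emph{anchored} if $I=\{0\}$ or its boundary assignment takes the value $0$. Put $D=1250$ and $\beta(a,b)=\binom{a+b}{a}$. We show by induction that an anchored call has at most $D^\mu\beta(a,b)$ leaves below it, and that any call has at most $2D^\mu\beta(a,b)$. These bounds are at least one, so they hold for all leaves, including dummy ones.
\begin{itemize}
\item Under Rule~2, we have $\lambda\ge1$, and the number of leaves is at most
\[
625^\lambda\cdot2D^{\mu-\lambda}\beta(a,b)\le D^\mu\beta(a,b).
\]
\item Under Rule~3 with $I=\{0\}$, all calls are anchored, and the number of leaves is at most
\[
D^\mu\beta(a-1,b)+D^\mu\beta(a,b-1)=D^\mu\beta(a,b).
\]
\item Under Rule~3 with $I=\{-1,1\}$, the child for $x=0$ is anchored, because every component of $G[W]-v$ is adjacent to $v$. The children for $x\in\{-1,0,1\}$ therefore contribute at most
\[
D^\mu\beta(a-1,b)+4D^{\mu-1}\beta(a,b-1)\le D^\mu\beta(a,b)
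\]
leaves. The children for $x=\pm2$ exist only if the call is not anchored. They contribute at most $4D^{\mu-1}\beta(a,b)\le D^\mu\beta(a,b)$ further leaves.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s$ and $t$ are adjacent, answer no. Otherwise try the four assignments $\psi$ with $\psi(s)\in\{-2,-1\}$ and $\psi(t)\in\{1,2\}$. For each of them, form the sum of $\cost(\psi)$ and the tables $\Solve(C,\psi|_{N(C)},k,\ell,2p)$ of all components $C$ of $G-\{s,t\}$. Answer yes if one of the four resulting tables is nonempty.

If we answer yes, then (T1) yields an assignment as in Lemma~\ref{lem:levels}. Conversely, let $\varphi$ be such an assignment. By the choice of $I$, we have $|\varphi^{-1}(I)|\le p$. By~\eqref{eq:slack}, its restriction to each component has slack at most $2p$ and is thus admissible. By (T2), we answer yes.

The values $\|C\|$ add up to at most $n+2m$. Since $1250^2<2^{21}$, Lemma~\ref{lem:time} gives the claimed running time.
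\end{proof}

To obtain a separator as well, store with each pair the choices and the pairs from which it was formed.

\section{Cutting at Most $k$ Vertices with Terminal}\label{sec:cwt}

In this section we examine how far Theorem~\ref{thm:main} can be improved. We use the following problem from~\cite{FGK}.

\begin{problem}[\cwt]\leavevmode\\
\textbf{Input:} A graph $G=(V,E)$, a vertex $c\in V$, and integers $k\ge1$, $\ell\ge0$.\\
\textbf{Question:} Does some $S\subseteq V$ with $c\in S$ satisfy $|S|\le k$ and $|N(S)|\le\ell$?
\end{problem}

As observed in~\cite{BFM}, it becomes a special case of \sssts{} when we attach $s$ and $t$ to $c$ as new neighbors of degree one and increase $\ell$ by two.

\subsection{Lower bounds}

The construction in the next proof is that of Fomin, Golovach, and Korhonen~\cite{FGK}, combined with this observation. We add only the quantitative conclusions.

\begin{theorem}\label{thm:lower}
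The following hold for \sssts.
\begin{enumerate}
\item[(i)] Under the Clique Hypothesis, there is an $\varepsilon>0$ such that no algorithm runs in time $f(\min\{k,\ell\})\cdot\binom{k+\ell}{k}^{\varepsilon}\cdot n^{O(1)}$, for any function $f$.
\item[(ii)] Under the Satisfiability Hypothesis, no algorithm runs in time $2^{(k+\ell)^{1/2-\varepsilon}}\cdot n^{O(1)}$, for any $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ have $N$ vertices and $M$ edges, and suppose that we seek a clique of size $\kappa\ge2$. We may assume that $N\ge\kappa$ and $M\ge\binom\kappa2$.

\emph{Construction.}
The graph $G$ has the vertices of $H$, three vertices $s,t,c$, and a vertex $x_e$ for each edge $e$ of $H$. Join $c$ to $s$, to $t$, and to all of $V(H)$. Join each $x_e$ to the two ends of $e$. Put
\[
\ell=\kappa+2,\qquad k=1+N+M-\kappa-\binom\kappa2 .
\]

\emph{Correctness.}
($\Rightarrow$) Let $K$ be a clique of size $\kappa$. Let $S$ consist of $c$, the vertices of $V(H)\setminus K$, and all $x_e$ with $e\not\subseteq K$. Then $S$ separates $s$ from $t$, has $k$ vertices, and satisfies $N(S)=K\cup\{s,t\}$.

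($\Leftarrow$) Let $S$ be a solution. Then $c\in S$, so $N(S)$ contains $s$, $t$, and $K=V(H)\setminus S$. In particular, $|K|\le\kappa$. Apart from $s$ and $t$, at least $\kappa+\binom\kappa2$ vertices lie outside $S$, and at most $\kappa$ of them lie in $N(S)$. Each of the others is a vertex $x_e$ with $e\subseteq K$. Thus $K$ spans at least $\binom\kappa2$ edges and is a clique of size $\kappa$.

\emph{Running times.}
We have $n=O(N^2)$, $k+\ell=O(N^2)$, and $\binom{k+\ell}{k}\le(k+1)^\ell\le N^{2\kappa+4}$. An algorithm as in (i), with $f$ taken to be nondecreasing, would find cliques in $f(\kappa+2)\cdot N^{2\varepsilon\kappa+O(1)}$ time. So (i) holds with $\varepsilon=\delta/2$. For (ii), the standard reduction turns a CNF formula of length $L$ into a clique instance with $N\le L$. An algorithm as in (ii) would thus decide satisfiability in $2^{O(L^{1-2\varepsilon})}L^{O(1)}$ time.
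\end{proof}

\subsection{A reduction to 3-SAT}

If the results announced in~\cite{Cla,OAI} hold, then the special case admits no exponential lower bound in $k+\ell$. The proof excludes vertices from the smallest side of a minimum cut, a step familiar from important separators~\cite{CLL}, and chooses these vertices at random.

\begin{proposition}\label{prop:cwt}
Suppose that, for every $\delta>0$, 3-SAT on $N$ variables can be solved in $O(2^{\delta N})$ time. Then, for every $\varepsilon>0$, \cwt{} can be solved in $(1+\varepsilon)^{k+\ell}n^{O(1)}$ time by a randomized algorithm with one-sided error.
\end{proposition}

\begin{proof}
Fix $0<\eta<1$. For $Q\subseteq V\setminus\{c\}$, let $\nu(Q)$ be the minimum of $|N(R)|$ over all $R$ with $c\in R\subseteq V\setminus Q$. Since $|N(\cdot)|$ is submodular, there is a unique inclusion-wise minimal minimizer $R(Q)$. A maximum flow computation finds it.

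Start with $Q=\emptyset$. While $\nu(Q)\le\ell$ and $|R(Q)|>k/\eta$, add a uniformly random vertex of $R(Q)\setminus\{c\}$ to $Q$. This vertex lies in every minimizer, so $\nu(Q)$ increases. Hence there are at most $\ell+1$ additions.

Let $S$ be a solution. Each added vertex lies in $S$ with probability at most $\eta$. Thus $Q\cap S=\emptyset$ at the end with probability at least $(1-\eta)^{\ell+1}$. In that event $\nu(Q)\le\ell$, so $R=R(Q)$ has at most $k/\eta$ vertices and at most $\ell$ neighbors. As $S\cup R$ avoids $Q$, submodularity gives
\[
|N(S\cap R)|\le|N(S)|+|N(R)|-|N(S\cup R)|\le|N(S)| .
\]
So $S\cap R$ is a solution too.

Whenever the process ends with $\nu(Q)\le\ell$, we test for a solution inside $R$ as follows. Take variables $x_v,y_v$ for $v\in R\cup N(R)$. Require $x_c$, require $\neg x_v$ for $v\in N(R)$, and add the clause $\neg x_u\vee x_v\vee y_v$ for each $u\in R$ and each neighbor $v$ of $u$. Express $\sum x_v\le k$ and $\sum y_v\le\ell$ by counting circuits of linear size. The resulting 3-CNF formula has $O(k/\eta+\ell)$ variables, and it is satisfiable exactly if $R$ contains a solution.

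Repeating the experiment $\lceil(1-\eta)^{-\ell-1}\rceil$ times finds a solution, if one exists, with probability at least $1-1/e$. Choosing first $\eta$ and then $\delta$ small enough gives the claimed time.
\end{proof}

\section{Summary and Future Work}\label{sec:summary}

We showed that \sssts{} can be solved in linear time with parameter dependence $2^{O(\min\{k,\ell\})}\binom{k+\ell}{k}$. Under the Clique Hypothesis, no algorithm improves the exponent by more than a constant factor for all $k$ and $\ell$. We made no attempt to optimize the constant $21$ in Theorem~\ref{thm:main}.

The main open case is $k=\Theta(\ell)$, where the exponent lies between $k^{1/2-o(1)}$ and $O(k)$ as far as our bounds on $k+\ell$ can tell. We do not know whether Proposition~\ref{prop:cwt} extends to the general problem. Its proof uses that $S$ is small, whereas both sides of a separator may be large. It would also be interesting to determine the best exponent of $\ell$ for fixed $k$. Finally, our dynamic program needs the bags to separate the graph in both directions, so it does not carry over directly to directed graphs.

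\end{document}
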